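# Bihamiltonian Reductions on Arbitrary Leaves and Matrix Lax Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Marsden–Ratiu reduction of the Lie–Poisson pencil on the loop algebra of $\mathfrak{gl}_N$ or of any semisimple Lie algebra. The element $A$ defining the first bracket and the symplectic leaf are arbitrary. Under an explicit rank condition, we identify the reduced pencil with the Adler–Gel'fand–Dickey pencil on matrix pseudodifferential operators whose size is the rank of $A$. Conversely, every Adler–Gel'fand–Dickey phase space with finitely many fields is swept out by leaves of a loop algebra. The monic ones are classified by a partition and a nonnegative integer.

## 1 Introduction

Classical $\mathcal W$-algebras can be described through the Adler–Gel'fand–Dickey (AGD) brackets of a Lax operator [1], or by Hamiltonian reduction of a loop algebra [2]. Casati, Falqui, Magri and Pedroni [3] connected the two descriptions directly, using the bihamiltonian form [4] of the Marsden–Ratiu (MR) reduction [5]. This reduction depends on a Lie algebra $\mathfrak g$, an element $A\in\mathfrak g$, and a symplectic leaf $\mathcal S$ of the bracket defined by $A$. The identification in [3] concerns one choice of these data: $\mathfrak{sl}_N$, its lowest root vector, and the leaf through the principal nilpotent element.

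The aim of this paper is to remove all three restrictions and to prove a converse. We represent $\mathfrak g$ by matrices, factor $A=IJ$ through a space of dimension $r=\operatorname{rank}A$, and attach to a loop $S$ the $r\times r$ operator
$$T=J(\partial-S)^{-1}I .$$
Its inverse, when it exists, is the Lax operator.

In Section 2 we show that the fibres of $T$, modulo gauge, give the MR distribution at the points which we call *minimal*. For leaves through a constant matrix we determine exactly when these points are dense. In Section 3 we compute the reduced manifolds whose Lax operators have arbitrary, possibly unequal, orders $\mu_1,\dots,\mu_r$. Section 4 identifies the reduced pencil with the AGD pencil (Proposition 4.3). It also contains the converse (Proposition 4.5) and the classification of monic AGD phase spaces with finitely many fields (Proposition 4.6). Section 5 gives examples, among them the exceptional Lie algebras.

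The closest earlier results are of three kinds.

1) The bihamiltonian and Drinfel'd–Sokolov reductions were compared in [6, 7] for principal nilpotent elements. Dinar [8] treated all nilpotent elements, replacing the leaf by a level set of some of the Casimir functions.

2) Matrix and rational Lax operators were obtained by Drinfel'd–Sokolov reduction in [9, 10]. Scalar rational operators were studied in [11, 12]. In these cases all the $\mu_i$ are equal.

3) De Sole, Kac and Valeri proved that for $\mathfrak{gl}_N$ the operator $T^{-1}$ obeys the AGD brackets [13]. This is our Lemma 4.1. They computed the brackets of Lax operators for all $\mathcal W$-algebras of classical type [14, 15], and remarked in [15] that their identity seems confined to the classical algebras in their standard representations. Unequal orders occur in [16], for a phase space with $\sum_{i,j}\min(\mu_i,\mu_j)$ fields. Ours have at least $\sum_{i,j}\max(\mu_i,\mu_j)$.

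To our knowledge, the identification for general $(\mathfrak g,A,\mathcal S)$, the reduced manifolds with unequal orders, the converse and the classification are new. Two tools come from linear system theory. Lemma 2.1 is Kalman's realization theory [17] with variable coefficients [18], and Lemma 3.1 adapts Morse's normal form [19]. The double cosets of Section 3 are differential analogues of those in the theory of shifted Yangians [20].

Two limits should be noted. Minimality cannot simply be omitted (see Section 5). Also, when $\mathfrak g$ is neither $\mathfrak{gl}_N$ nor $\mathfrak{sl}_N$, the identification is of Dirac type: covectors are represented by operators obeying a tangency condition. We solve that condition explicitly, but do not claim a closed identity of the form used in [15].

## 2 The Marsden–Ratiu reduction

Let $\mathfrak g\subset\mathfrak{gl}_N(\mathbb C)$ be a subalgebra on which the trace form is nondegenerate. This includes every faithful representation of a semisimple Lie algebra. The orthogonal projection onto $\mathfrak g$ commutes with $\operatorname{ad}\mathfrak g$. Put $\mathfrak G=C^\infty(S^1,\mathfrak g)$, with the pairing $\langle V,W\rangle=\int\operatorname{tr}(VW)\,dx$. Fix $A\neq0$ in $\mathfrak g$, and for $S\in\mathfrak G$ write $\nabla=\partial-S$. The Lie–Poisson pencil is
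$$P_0V=[A,V],\qquad P_1V=[\nabla,V]=V_x+[V,S],\qquad P_\lambda=P_1-\lambda P_0 .$$

The symplectic leaves of $P_0$ are the affine spaces $\mathcal S=B+[A,\mathfrak G]$. With $\mathfrak G_A=\ker P_0$, set
$$E_S=[\nabla,\mathfrak G_A]\cap[A,\mathfrak G],\qquad \Gamma_S=\{V\in\mathfrak G:\ [\nabla,V]\in[A,\mathfrak G]\}.$$
The reduced space is $\mathcal N=\mathcal S/E$, with tangent spaces $[A,\mathfrak G]/E_S$. Each $V\in\Gamma_S$ defines a covector $\alpha$ on this quotient and is called a *lifting* of $\alpha$. The reduced pencil [3, 4] is
$$P^{\mathcal N}_\lambda\alpha=P_\lambda V \bmod E_S. \tag{2.1}$$
Two liftings differ by an element of $\mathfrak G_A\cap\Gamma_S$, so (2.1) is well defined. We use it pointwise and need no regularity of the quotient.

For $\mathfrak g=\mathfrak{gl}_N$ or $\mathfrak{sl}_N$, let $\mathcal G_{\mathcal S}$ be the group of loops $g$ in $GL_N$ which commute with $A$ and whose action $\nabla\mapsto g\nabla g^{-1}$ preserves $\mathcal S$. Its infinitesimal generators span $E$, and we take $\mathcal N=\mathcal S/\mathcal G_{\mathcal S}$.

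### 2.1 Transfer operators

Let $R$ be a commutative differential $\mathbb C$-algebra. For a matrix pseudodifferential operator $Z$ over $R$, we write $Z_+$ and $Z_-$ for its differential and integral parts, and $\operatorname{res}Z$ for the coefficient of $\partial^{-1}$.

A *triple* $(S,I,J)$ consists of matrices over $R$ of sizes $N\times N$, $N\times r$ and $r\times N$. Its *transfer operator*, and the derivative of the latter with respect to $S$, are
$$T=J\nabla^{-1}I,\qquad dT(\dot S)=J\nabla^{-1}\dot S\,\nabla^{-1}I .$$
Gauge transformations $(\nabla,I,J)\mapsto(g\nabla g^{-1},gI,Jg^{-1})$ preserve $T$. One has
$$\nabla^{-1}I=\sum_{k\ge0}I_k\partial^{-k-1},\qquad J\nabla^{-1}=\sum_{k\ge0}\partial^{-k-1}J_k,$$
where $I_0=I$, $J_0=J$ and
$$I_{k+1}=SI_k-(I_k)_x,\qquad J_{k+1}=J_kS+(J_k)_x. \tag{2.2}$$
Division with remainder shows that every differential operator $Z$ satisfies
$$Z=\nabla(\nabla^{-1}Z)_++\operatorname{res}(\nabla^{-1}Z)=(Z\nabla^{-1})_+\nabla+\operatorname{res}(Z\nabla^{-1}). \tag{2.3}$$

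The triple is *minimal* if the columns of the $I_k$ generate $R^N$ and the rows of the $J_k$ generate its dual. By (2.3), this is equivalent to the existence of differential operators $U_1,\dots,U_4$ with
$$IU_1+\nabla U_2=1,\qquad U_3J+U_4\nabla=1. \tag{2.4}$$
Indeed, $U_1=\sum\partial^kf_k$ occurs in such an identity exactly when $\sum I_kf_k=1$, and similarly for $U_3$.

For an integral operator $T$, let $H_T$ be the right $R$-module of all $(TP)_-$, where $P$ is a column of differential operators.

**Lemma 2.1.**

i) *Two minimal triples with the same transfer operator are related by a unique gauge transformation.*

ii) *For a minimal triple, $dT(\dot S)=0$ if and only if $\dot S=[\nabla,W]$ with $WI=0$ and $JW=0$.*

iii) *If $H_T$ is finitely generated, then $T$ is the transfer operator of a triple. Over a field the triple can be taken minimal.*

**Proof.** i) By (2.3),
$$(TP)_-=J\nabla^{-1}\operatorname{res}(\nabla^{-1}IP). \tag{2.5}$$
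So for a minimal triple the map $v\mapsto J\nabla^{-1}v$ is an isomorphism from $R^N$ onto $H_T$. Given a second minimal triple, there is therefore a unique invertible $g$ with $J\nabla^{-1}=\tilde J\tilde\nabla^{-1}g$. Taking residues gives $J=\tilde Jg$, and multiplying by $I$ gives $\tilde I=gI$. Applying $Z\mapsto(Z\partial)_-$ gives $gS=\tilde Sg-g_x$, that is, $\tilde\nabla g=g\nabla$.

ii) Sufficiency follows from $dT([\nabla,W])=JW\nabla^{-1}I-J\nabla^{-1}WI$. For necessity, apply i) to $S$ and $S+\epsilon\dot S$ over $R[\epsilon]/(\epsilon^2)$. Both triples are minimal, and uniqueness over $R$ forces $g=1+\epsilon W$.

iii) Let the columns of $Z$ generate $H_T$. This module contains the columns of $T$ and is stable under $z\mapsto(z\partial)_-$. Hence $T=ZI$ and $(Z\partial)_-=ZS$ for some $I$ and $S$. With $J=\operatorname{res}Z$ we get $Z\nabla=J$. Over a field, take the columns of $Z$ to be a basis. Minimality then follows from (2.5). $\square$

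We return to $R=C^\infty(S^1,\mathbb C)$ and factor $A=IJ$, with $I$ and $J$ constant of rank $r$. A point $S\in\mathfrak G$ is called minimal if $(S,I,J)$ is. By compactness, this means that the $I_k(x)$ together have rank $N$ at every $x$, and likewise the $J_k(x)$. It is an open condition.

We shall use the following fact:
$$JX=a,\ \ XI=b\ \text{ has a solution }X\iff aI=Jb. \tag{2.6}$$
A solution is $J^+a+bI^+-J^+aII^+$, where $I^+I=JJ^+=1$. Let $\mathfrak h$ be the space of $r\times r$ matrices over $R$ which commute with $JI$.

**Proposition 2.2.** *Let $S\in\mathcal S$ be minimal.*

i) *A vector $\dot S\in[A,\mathfrak G]$ lies in $E_S$ if and only if $dT(\dot S)\in[\mathfrak h,T]$.*

ii) *For $\mathfrak g=\mathfrak{gl}_N$ or $\mathfrak{sl}_N$, a minimal point $\tilde S\in\mathcal S$ lies in the $\mathcal G_{\mathcal S}$-orbit of $S$ if and only if $\tilde T=hTh^{-1}$ for some $h\in GL_r(R)$.*

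**Proof.** A matrix $W$ commutes with $IJ$ if and only if $WI=Ih$ and $JW=hJ$ for some $h$. In that case $h\in\mathfrak h$ and
$$dT([\nabla,W])=[h,T]. \tag{2.7}$$
By (2.6), every $h\in\mathfrak h$ occurs. Together with Lemma 2.1 ii), this shows that for every $\dot S\in\mathfrak{gl}_N(R)$,
$$dT(\dot S)\in[\mathfrak h,T]\iff\dot S=[\nabla,W]\ \text{ for some }W\in\mathfrak{gl}_N(R)\text{ with }[A,W]=0. \tag{2.8}$$
If $\dot S\in\mathfrak G$, we may replace $W$ by its projection onto $\mathfrak G$. This proves i).

If $\tilde T=hTh^{-1}$, apply Lemma 2.1 i) to $(S,Ih^{-1},hJ)$ and $(\tilde S,I,J)$. We obtain $\tilde\nabla=g\nabla g^{-1}$ with $gI=Ih$ and $Jg=hJ$. So $g$ commutes with $A$ and maps the leaf of $S$ onto the leaf of $\tilde S$, that is, $g\in\mathcal G_{\mathcal S}$. Conversely, every $g\in\mathcal G_{\mathcal S}$ determines such an $h$. $\square$

**Proposition 2.3.** *Let $\mathcal S$ pass through a constant $B\in\mathfrak g$. Call a subspace of $\mathbb C^N$ stable if it is invariant under $B$ and $[A,\mathfrak g]$. Then $\mathcal S$ has minimal points if and only if no proper stable subspace contains $\operatorname{Im}A$ and no nonzero stable subspace lies in $\ker A$. In this case the minimal points are dense in $\mathcal S$.*

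**Proof.** Necessity is clear from (2.2). Conversely, put $S=B+\sum w_\nu X_\nu$, where the $X_\nu$ are a basis of $[A,\mathfrak g]$ and the $w_\nu$ are differential indeterminates. Over the differential field that they generate, the span of the columns of the $I_k$ is invariant under $\nabla$. After permuting coordinates it is the graph of a matrix $y$, and
$$y_x=S_{21}+S_{22}y-yS_{11}-yS_{12}y .$$
If $y$ were not constant, the left side would involve a derivative of some $w_\nu$ of higher order than any on the right. So $y$ is constant and defines a stable subspace containing $\operatorname{Im}A$. This subspace must be $\mathbb C^N$. Thus some $N\times N$ minor of $(I_0,I_1,\dots)$ is a nonzero differential polynomial in $w$. The same holds for the $J_k$.

The trigonometric polynomials $w$ for which both minors are nonzero at $x=0$ are dense, and for them $S$ is real analytic. If a row $\xi$ solves $\xi_x=-\xi S$ on $\mathbb R$, then $(\xi I_k)_x=-\xi I_{k+1}$. Hence, if all the $\xi I_k$ vanish at one point, they vanish identically, and $\xi=0$. So the $I_k$ have rank $N$ everywhere, and dually so do the $J_k$. $\square$

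## 3 The Gel'fand–Dickey manifolds of type $\mu$

In this section $\mathfrak g=\mathfrak{gl}_N$. The leaves for $\mathfrak{sl}_N$ are among those for $\mathfrak{gl}_N$ and have the same reductions.

Let $\mathcal K$ be the group of $r\times r$ operators of the form $1+Z_-$. For integers $1\le\mu_1\le\dots\le\mu_r$, put $\Delta=\operatorname{diag}(\partial^{\mu_1},\dots,\partial^{\mu_r})$. We call $L$ *monic of type $\mu$* if
$$L=K_1\Delta K_2,\qquad K_1,K_2\in\mathcal K .$$
When all the $\mu_i$ are equal, this is the usual notion.

The *block diagonal part* of an $r\times r$ matrix consists of the entries with $\mu_i=\mu_j$. Let $u(L)$ be the block diagonal part of $\operatorname{res}(K_1+K_2)$. It does not depend on the factorization, because $K\Delta=\Delta\tilde K$ implies $\operatorname{res}K_{ij}=\operatorname{res}\tilde K_{ij}$ whenever $\mu_i=\mu_j$.

For a triple, let $\mathcal U$ be the space of all matrices $Ia+bJ$. The identities
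$$T(S+Ia)=T\,(1-a\nabla^{-1}I)^{-1},\qquad T(S+bJ)=(1-J\nabla^{-1}b)^{-1}T \tag{3.1}$$
show that the double coset $\mathcal KT\mathcal K$ is constant on $S+\mathcal U$.

The model triple $(B_\mu,I_\mu,J_\mu)$ acts on $\bigoplus_i\mathbb C^{\mu_i}$. The matrix $B_\mu$ is the upper nilpotent Jordan block on each summand. The $i$-th column of $I_\mu$ is the last basis vector of the $i$-th summand, and the $i$-th row of $J_\mu$ is the first coordinate of that summand. The transfer operator is $\Delta^{-1}$. When a summand $\mathbb C^m$ is added, we extend $I_\mu$ and $J_\mu$ by zero.

**Lemma 3.1.** *Let $R$ be $C^\infty(S^1,\mathbb C)$ or a differential field. A triple for which $T^{-1}$ is monic of type $\mu$ is gauge equivalent to one with $I=I_\mu$, $J=J_\mu$ and $S\in(B_\mu\oplus M)+\mathcal U$, for some square matrix $M$.*

**Proof.** We use induction on $r$, the case $r=0$ being trivial. Put $n=\mu_1$. Then $T=t\,\partial^{-n}+\cdots$, where $t$ is diagonal and $t_{11}=1$. By (2.2), $(J_kI_l)_x=J_{k+1}I_l-J_kI_{l+1}$. Hence $J_kI_l=0$ for $k+l<n-1$, and $J_kI_l=t$ for $k+l=n-1$.

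Let $e_l$ be the first column of $I_l$ and $f_k$ the first row of $J_k$. The matrix $(f_ke_l)_{0\le k,l<n}$ is invertible, so
$$R^N=V_1\oplus V_2,\qquad V_1=\operatorname{span}(e_0,\dots,e_{n-1}),\qquad V_2=\bigcap_{k<n}\ker f_k .$$
The module $V_2$ is free, since complex vector bundles on $S^1$ are trivial. The other columns of $I$ lie in $V_2$, and the other rows of $J$ vanish on $V_1$.

We have $\nabla(e_l)=-e_{l+1}$. For $v\in V_2$ and $k<n$ we have $f_k\nabla(v)=-f_{k+1}v$. Let $a$ be the row equal to $f_n$ on $V_2$ and to zero on $V_1$. Then
$$\tilde\nabla=\nabla+e_0a+e_nf_0$$
preserves both summands and kills $e_{n-1}$. In the basis $e_{n-1},\dots,e_0$, the triple induced on $V_1$ is the model of type $(n)$.

Let $T'$ be the transfer operator of the triple on $V_2$. Since $\tilde\nabla-\nabla\in\mathcal U$, (3.1) gives $K(\partial^{-n}\oplus T')=\Delta^{-1}\tilde K$ with $K,\tilde K\in\mathcal K$. The lower right block of this equation says that $T'^{-1}$ is monic of type $(\mu_2,\dots,\mu_r)$. The induction hypothesis applies. $\square$

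**Lemma 3.2.** *Let $B=B_\mu\oplus M$. Consider matrices $W$ supported in the block $\operatorname{Hom}(\mathbb C^{\mu_j},\mathbb C^{\mu_i})$ and satisfying*
$$WI=0,\qquad JW=0,\qquad[\partial-B,W]\in\mathcal U. \tag{3.2}$$
*They depend on $\min(\mu_i,\mu_j)-1$ arbitrary functions. If $\mu_i\ne\mu_j$ and both exceed $1$, one can arrange that $[\partial-B,W]=Ia+bJ$, where $aI+Jb$ is any prescribed $R$-multiple of the matrix unit $E_{ij}$.*

**Proof.** Put $p=\mu_i$ and $q=\mu_j$, and number rows and columns from $0$. The space $\mathcal U$ consists of the matrices supported on the last rows and first columns of the Jordan blocks. So (3.2) says that the first row and the last column of $W$ vanish, and that
$$W_{k+1,l}=(W_{kl})_x+W_{k,l-1}\qquad(k\le p-2,\ l\ge1).$$
Reflection in the antidiagonal, with $\partial$ replaced by $-\partial$, interchanges $p$ and $q$. We may therefore assume $p\ge q$.

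The recursion determines $W$ from $W_{1,0},\dots,W_{p-1,0}$. If $W_{s,0}$ is the first nonzero one among these, then $W_{kl}=0$ for $k-l<s$ and $W_{kl}=W_{s,0}$ for $k-l=s$. The last column thus vanishes exactly when $s>p-q$. This leaves $q-1$ free functions.

If $p>q\ge2$, the only entry of $aI+Jb$ is the sum of the entries $(p-1,q-1)$ and $(0,0)$ of $[\partial-B,W]$. It equals $W_{p-1,q-2}-W_{1,0}=W_{p-q+1,0}$, which is free. $\square$

**Proposition 3.3.** *Let $A$ be arbitrary, and suppose that at one point of $\mathcal S$ the operator $L=T^{-1}$ is monic of type $\mu$. Put $u=u(L)$ and $m=N-\sum\mu_i$. There is an $m\times m$ matrix $M$ over $R$ with the following properties.*

i) *The Lax operators of the points of $\mathcal S$ are exactly the operators*
$$L=L_0-\psi(\partial-M)^{-1}\varphi, \tag{3.3}$$
*where $L_0$ is differential and monic of type $\mu$ with $u(L_0)=u$, and $\psi,\varphi$ are arbitrary matrices over $R$ of sizes $r\times m$ and $m\times r$.*

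ii) *The minimal points correspond to minimal triples $(M,\varphi,\psi)$. They are dense in $\mathcal S$, and all points are minimal if $m=0$.*

iii) *The minimal part of $\mathcal N$ is the set of the corresponding operators (3.3), modulo conjugation by a finite-dimensional group. This group consists of the invertible block diagonal $h$ with $\operatorname{diag}(\mu_i)\,h_x=[h,u]$.*

**Proof.** By Lemma 3.1 we may assume that $I=I_\mu$, $J=J_\mu$ and $\mathcal S\subset B+\mathcal U$, where $B=B_\mu\oplus M$. For $S=B+Ia+bJ$ put $\kappa=aI+Jb$. By (2.6), two such points lie on the same leaf if and only if they have representations with the same $\kappa$. By (3.1), $u(L)$ is the block diagonal part of $-\kappa$.

In block form,
$$S=\begin{pmatrix}S_0&I_\mu\psi\\ \varphi J_\mu&M\end{pmatrix},\qquad S_0=B_\mu+I_\mu a_0+b_0J_\mu, \tag{3.4}$$
and $\kappa$ depends only on $a_0$ and $b_0$. Taking a Schur complement gives (3.3), where $L_0$ is the Lax operator of $S_0$. Consider
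$$\mathcal R=\begin{pmatrix}\partial-S_0&I_\mu\\J_\mu&0\end{pmatrix}=\begin{pmatrix}1&-b_0\\0&1\end{pmatrix}\begin{pmatrix}\partial-B_\mu&I_\mu\\J_\mu&0\end{pmatrix}\begin{pmatrix}1&0\\-a_0&1\end{pmatrix}.$$
The middle factor has a differential inverse, because the corresponding linear system is solved by successive differentiation along each Jordan block. The lower right block of $\mathcal R^{-1}$ is $-L_0$. Hence $L_0$ is differential.

Conversely, let $L_0$ be as in i), and put $T_0=L_0^{-1}$. For a differential column $P$, the column $L_0(T_0P)_-=P-L_0(T_0P)_+$ is differential, of order less than that of $L_0$. So $H_{T_0}$ is generated by the columns of finitely many $(T_0\partial^k)_-$. By Lemmas 2.1 iii) and 3.1, $L_0$ is the Lax operator of a matrix of the form (3.4), possibly with another $M$. Taking differential parts in (3.3), we see that it is the Lax operator of the block $S_0$ alone.

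The matrix $\kappa$ of this $S_0$ has the required block diagonal part. We adjust the entries with $\mu_i\neq\mu_j$ one at a time, without changing $L_0$.

- If one of $\mu_i,\mu_j$ equals $1$, replace $(a,b)$ by $(a+cJ,b-Ic)$. This adds $[c,JI]$ to $\kappa$, and $JI$ is the projector onto the indices with $\mu_i=1$.
- Otherwise apply the gauge transformation $g=1+W$, with $W$ from Lemma 3.2. It fixes $I$ and $J$, and sends $S$ to $B+[\partial-B,W]+Iag^{-1}+gbJ$. So it adds the prescribed multiple of $E_{ij}$ to $\kappa$.

After these changes (3.4) lies on $\mathcal S$ for all $\varphi$ and $\psi$. This proves i).

A column operation removes the block $-I_\mu\psi$ from $(\nabla,I)$. Multiplying the first and third block columns by $\mathcal R^{-1}$ then turns $(\nabla,I)$ into $1\oplus(-\varphi,\partial-M)$. So the first identity in (2.4) is solvable for $(S,I,J)$ exactly when it is solvable for $(M,\varphi,\psi)$. The second identity is treated dually.

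For density, Floquet's theorem lets us take $M$ constant, and we apply Proposition 2.3 to the leaf through $B$. A stable subspace containing $\operatorname{Im}A$ contains $\bigoplus\mathbb C^{\mu_i}$. It then contains $\mathbb C^m$, because the blocks $\varphi J_\mu$ belong to $[A,\mathfrak g]$. The dual condition holds in the same way. So the minimal pairs $(\varphi,\psi)$ are dense, which proves ii).

Finally, suppose that $L$ and $hLh^{-1}$ are both monic of type $\mu$. Then $Kh\Delta=\Delta\tilde Kh$ with $K,\tilde K\in\mathcal K$. Comparing orders gives $h_{ij}=0$ for $\mu_i\ne\mu_j$. For block diagonal $h$,
$$u(hLh^{-1})=h\,u(L)\,h^{-1}-\operatorname{diag}(\mu_i)\,h_xh^{-1}.$$
Now iii) follows from Proposition 2.2 ii). $\square$

## 4 The Adler–Gel'fand–Dickey brackets

Pseudodifferential operators are paired by the Adler trace $\operatorname{Tr}=\int\operatorname{tr}\operatorname{res}$. The AGD pencil associates with a covector $X$ the vector
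$$\dot L=(L-\lambda)\big(X(L-\lambda)\big)_+-\big((L-\lambda)X\big)_+(L-\lambda). \tag{4.1}$$
In the variable $T=L^{-1}$ we have $\dot T=-T\dot LT$, and the covector becomes $Y$, where $X=-TYT$. Substitution turns (4.1) into $\dot T=\mathcal P_\lambda Y$, with $\mathcal P_\lambda=\mathcal P_1-\lambda\mathcal P_0$ and
$$\mathcal P_1Y=(TY)_+T-T(YT)_+,\qquad\mathcal P_0Y=T[T,Y]_+T+[(TYT)_+,T]. \tag{4.2}$$
These formulas make sense for every integral operator $T$, invertible or not. They depend only on $Y_+$, so we take $Y$ differential. The pull-back of $Y$ to the space of matrices $S$ is
$$V(Y)=\operatorname{res}(\nabla^{-1}IYJ\nabla^{-1}),\qquad\langle V(Y),\dot S\rangle=\operatorname{Tr}\big(Y\,dT(\dot S)\big).$$

The next two lemmas hold for triples over any $R$. The first is essentially contained in [13].

**Lemma 4.1.** *One has $P_\lambda V(Y)\in\mathcal U$ and $dT\big(P_\lambda V(Y)\big)=\mathcal P_\lambda Y$, where $A=IJ$.*

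**Proof.** Put $Z=\nabla^{-1}IYJ\nabla^{-1}$ and $V=\operatorname{res}Z$. Clearly $[A,V]\in\mathcal U$. Moreover,
$$[\nabla,V]=\operatorname{res}[\nabla,Z]=I\operatorname{res}(YJ\nabla^{-1})-\operatorname{res}(\nabla^{-1}IY)\,J\in\mathcal U .$$
The operator $Z$ differs from $\nabla^{-1}I(YJ\nabla^{-1})_+$, and from $(\nabla^{-1}IY)_+J\nabla^{-1}$, by terms of order at most $-2$. So (2.3) gives
$$I(YJ\nabla^{-1})_+=\nabla Z_++V,\qquad(\nabla^{-1}IY)_+J=Z_+\nabla+V. \tag{4.3}$$
Since $JZ_+I=(TYT)_+$, it follows that
$$J\nabla^{-1}VI=T(YT)_+-(TYT)_+,\qquad JV\nabla^{-1}I=(TY)_+T-(TYT)_+ .$$
We obtain (4.2) by inserting these expressions in
$$dT([\nabla,V])=JV\nabla^{-1}I-J\nabla^{-1}VI,\qquad dT([A,V])=T\,JV\nabla^{-1}I-J\nabla^{-1}VI\,T .\qquad\square$$

To identify the two pencils we must also go back from a matrix $V$ to an operator $Y$.

**Lemma 4.2.** *Let the triple be minimal, and let $[\nabla,V]=Ia+bJ$. Then $V=V(Y)$ for the differential operator*
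$$Y=aU_3-U_1b+U_1(\nabla V-Ia)U_3. \tag{4.4}$$

**Proof.** Put $C=V\nabla+Ia=\nabla V-bJ$, and
$$p=IU_1=1-\nabla U_2,\qquad q=U_3J=1-U_4\nabla .$$
Note that $p\nabla=\nabla(1-U_2\nabla)$ and $\nabla q=(1-\nabla U_4)\nabla$. Modulo operators of the form $\nabla\gamma\nabla$ with $\gamma$ differential, we therefore have
$$\begin{aligned}
pCq&=IU_1CU_3J, & pC(1-q)&\equiv-IU_1b(1-JU_3)J,\\
(1-p)C(1-q)&\equiv0, & (1-p)Cq&\equiv I(1-U_1I)aU_3J .
\end{aligned}$$
Adding these gives $IYJ=C+\nabla\gamma\nabla$ for some differential $\gamma$. Hence
$$\nabla^{-1}IYJ\nabla^{-1}=\gamma+\nabla^{-1}V+\nabla^{-1}Ia\nabla^{-1},$$
and the residue of the right side is $V$. $\square$

We return to the general data $(\mathfrak g,A,\mathcal S)$ of Section 2. Call $Y$ *invariant* if $\operatorname{Tr}(Y[h,T])=0$ for all $h\in\mathfrak h$. By (2.7), such an operator *represents* a covector on the reduced tangent space, namely $\dot S\mapsto\operatorname{Tr}(Y\,dT(\dot S))$.

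**Proposition 4.3.** *At every minimal point $S\in\mathcal S$, the reduced pencil is the AGD pencil in the following sense.*

i) *The map $dT$ embeds $[A,\mathfrak G]/E_S$ into the space of integral operators modulo $[\mathfrak h,T]$.*

ii) *Let $\alpha$ have the lifting $V\in\Gamma_S$. Then (4.4) is an invariant operator representing $\alpha$, and for all $\lambda$*
$$dT(P^{\mathcal N}_\lambda\alpha)=\mathcal P_\lambda Y\ \bmod[\mathfrak h,T]. \tag{4.5}$$

iii) *Conversely, the covector $\alpha$ represented by any invariant $Y$ has a lifting. Equation (4.5) holds whenever $\mathcal P_\lambda Y\in dT([A,\mathfrak G])+[\mathfrak h,T]$. For $\mathfrak{gl}_N$ and $\mathfrak{sl}_N$ this tangency condition is automatic.*

**Proof.** i) is Proposition 2.2 i).

ii) Since $[\nabla,V]\in[A,\mathfrak G]\subset\mathcal U$, Lemma 4.2 gives $V=V(Y)$. Let $W$ commute with $A$ and correspond to $h$ as in (2.7). Then
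$$\operatorname{Tr}(Y[h,T])=\langle V(Y),[\nabla,W]\rangle=-\langle[\nabla,V(Y)],W\rangle. \tag{4.6}$$
The right side vanishes, so $Y$ is invariant. Equation (4.5) follows from (2.1) and Lemma 4.1.

iii) By (4.6), $[\nabla,V(Y)]$ is orthogonal to the centralizer of $A$ in $\mathfrak{gl}_N(R)$. So it lies in $[A,\mathfrak{gl}_N(R)]$. The projection $V$ of $V(Y)$ onto $\mathfrak G$ therefore belongs to $\Gamma_S$, and it lifts $\alpha$.

Suppose that $\mathcal P_\lambda Y-dT(\dot S)\in[\mathfrak h,T]$ with $\dot S\in[A,\mathfrak G]$. By Lemma 4.1 and (2.8),
$$P_\lambda V(Y)-\dot S=[\nabla,W],\qquad[A,W]=0 .$$
Projecting onto $\mathfrak G$ gives $P_\lambda V-\dot S\in E_S$, which is (4.5). For $\mathfrak{gl}_N$ and $\mathfrak{sl}_N$ one has $[A,\mathfrak{gl}_N(R)]=[A,\mathfrak G]$, so one may take $\dot S=P_\lambda V(Y)$. $\square$

In particular, on the manifolds of Proposition 3.3 the reduced pencil is (4.1), with $X$ subject only to the condition $\operatorname{Tr}(X[\mathfrak h,L])=0$.

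### 4.1 On the kernel of Radul's map

We now show that loop algebras account for all AGD phase spaces with finitely many fields. The setting here is algebraic.

Let $\mathcal A$ be the algebra of differential polynomials in the entries of the coefficients of an $r\times r$ operator $T=\sum_{k\ge1}t_k\partial^{-k}$. For $F\in\mathcal A$, the derivative of $F$ along $\mathcal P_1Y$ is a linear form in the coefficients of $Y$ and their derivatives. An *AGD phase space* is a prime differential ideal $\mathfrak p\subset\mathcal A$ such that, for every $F\in\mathfrak p$, this form has its coefficients in $\mathfrak p$. In other words, it is an irreducible Poisson subvariety for $\mathcal P_1$.

Its *generic operator* is $T$, regarded over the fraction field $\mathbb F$ of $\mathcal A/\mathfrak p$. Its *number of fields* is the differential transcendence degree of $\mathbb F$ over $\mathbb C$.

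For a scalar operator $\tau\ne0$, Radul's map [21, 3] sends a differential operator $Q$ to $(\tau Q\tau^{-1})_-\tau$. The key observation is that a large kernel forces $\tau$ to be rational.

**Lemma 4.4.** *Let $\tau$ have coefficients in $\mathbb F$, and let $z$ be a differential indeterminate. Suppose that the kernel of Radul's map contains an operator $Q\neq0$ whose coefficients are $\mathbb F$-linear forms in $z,z_x,\dots$. Then $\tau C$ is differential for some nonzero $C\in\mathbb F[\partial]$.*

**Proof.** We first claim that a series $\sum c_{kl}\,\partial^kz\,\partial^l$, with $c_{kl}\in\mathbb F$ and with $k,l$ bounded above, vanishes only if all $c_{kl}$ do. Give $z^{(p)}\partial^q$ the weight $p+q$. Then
$$\partial^kz\,\partial^l=\sum_{p\ge0}\binom kp z^{(p)}\partial^{k+l-p}$$
is homogeneous of weight $k+l$. The part of weight $w$ of the series vanishes exactly when the finite sum $\sum_kc_{k,w-k}(1+s)^k$ is zero in $\mathbb F[[s]]$. This proves the claim.

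By hypothesis $\tau Q=\tilde Q\tau$, where $\tilde Q$ is differential and linear in $z$. Since $z^{(p)}=(\operatorname{ad}\partial)^pz$, there are finite expansions
$$Q=\sum_lC_l\,z\,\partial^l,\qquad\tilde Q=\sum_j\tilde C_j\,z\,\partial^j,\qquad C_l,\tilde C_j\in\mathbb F[\partial].$$
Write $\partial^j\tau=\sum_l\sigma_{jl}\partial^l$. Then
$$\sum_l\tau C_l\,z\,\partial^l=\sum_l\Big(\sum_j\tilde C_j\sigma_{jl}\Big)z\,\partial^l .$$
By the claim, every $\tau C_l$ is differential. Some $C_l$ is nonzero. $\square$

**Proposition 4.5.** *Let $\mathfrak p$ be an AGD phase space with finitely many fields.*

i) *Its generic operator is the transfer operator of a minimal triple $(S,I,J)$ over $\mathbb F$.*

ii) *Every $F\in\mathfrak p$ vanishes at $T(S+Ia+bJ)$, for all $a,b$ with entries in any differential field extension of $\mathbb F$.*

*In particular, the phase space contains the transfer operators of the whole leaf $S+[A,\mathfrak{gl}_N]$, where $A=IJ$.*

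**Proof.** i) Let $d$ be the number of fields. Fix a nonzero entry $\tau=T_{ij}=\sum\tau_k\partial^{-k}$, of order $-n$. For $Y=yE_{ji}$, the $(i,j)$ entry of $\mathcal P_1Y$ is the scalar Adler map
$$\pi(y)=(\tau y)_+\tau-\tau(y\tau)_+=\sum_k\pi_k(y)\partial^{-k}.$$

The ideal $\mathfrak p$ contains a nonzero differential polynomial in $\tau_{n+1},\dots,\tau_{n+d+1}$. Choose one of least degree. Its partial derivatives do not all lie in $\mathfrak p$. Differentiating it along $\mathcal P_1Y$, we obtain operators $\ell_k\in\mathbb F[\partial]$, not all zero, such that
$$\sum_{k=n+1}^{n+d+1}\ell_k\big(\pi_k(y)\big)=0\qquad\text{for all }y .$$

Put $y_z=\sum_k\partial^{k-1}\circ\ell_k^*(z)$, where $*$ denotes the formal adjoint. Then $\operatorname{res}(\pi(y)y_z)=\sum_k\pi_k(y)\ell_k^*(z)$ is a total derivative. The Adler map is skewsymmetric [1], so $\operatorname{res}(\pi(y_z)y)$ is also a total derivative. Taking $y$ with indeterminate coefficients gives $\pi(y_z)=0$.

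Thus $Q=(y_z\tau)_+$ lies in the kernel of Radul's map. It is nonzero, because $y_z$ has order at least $n$. Let $C$ be given by Lemma 4.4. The space $H_\tau$ is a quotient of $\mathbb F[\partial]/C\,\mathbb F[\partial]$, so it is finite-dimensional. Since this holds for every entry, $H_T$ is finite-dimensional, and Lemma 2.1 iii) applies.

ii) Enlarge the extension to a differentially closed field $\hat{\mathbb F}$. Work over $R=\hat{\mathbb F}[[s]]$, with $s_x=0$. The triple with $S_s=S+s(Ia+bJ)$ is minimal over $R$, since it is minimal at $s=0$. The equation $[\partial-S_s,V]=Ia+bJ$ can be solved order by order in $s$. By Lemmas 4.2 and 4.1, the operator $T_s=T(S_s)$ satisfies
$$\frac{dT_s}{ds}=(T_sY)_+T_s-T_s(YT_s)_+$$
for some differential operator $Y$ over $R$.

Suppose that $s^k$ divides $F(T_s)$ for all $F\in\mathfrak p$. This is true for $k=1$. By the definition of a phase space, $s^k$ then divides $dF(T_s)/ds$, so $s^{k+1}$ divides $F(T_s)$. Hence $F(T_s)=0$. Since $F(T_s)$ is a polynomial in $s$, we may put $s=1$. $\square$

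Call a phase space *monic* if, over some extension of $\mathbb F$, the inverse of its generic operator is monic of some type. For invertible $T$ this is only a normalization of the leading terms. Indeed, row and column operations over $\mathbb F[[\partial^{-1}]]$ show that $c_1T^{-1}c_2$ is monic for suitable $c_1,c_2\in GL_r(\mathbb F)$.

Let $\mathfrak p_{\mu,m}$ be the ideal of all relations satisfied by the transfer operator of $(S,I_\mu,J_\mu)$, where $S$ is the point of $(B_\mu\oplus0_m)+\mathcal U$ with indeterminate coordinates.

**Proposition 4.6.** *The monic AGD phase spaces with finitely many fields are exactly the $\mathfrak p_{\mu,m}$, with $m\ge0$. They are pairwise distinct, and $\mathfrak p_{\mu,m}$ has*
$$\sum_{i,j=1}^r\max(\mu_i,\mu_j)+2rm \tag{4.7}$$
*fields.*

**Proof.** The ideal $\mathfrak p_{\mu,m}$ is the kernel of a homomorphism to a domain, so it is prime. It is a phase space by Lemma 4.1, and it is monic by (3.1).

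Conversely, let $\mathfrak p$ be monic of type $\mu$, with finitely many fields. Apply Lemma 3.1 to the triple of Proposition 4.5. Over a further extension we can gauge $M$ to zero, so that $S\in(B_\mu\oplus0_m)+\mathcal U$. This gives $\mathfrak p_{\mu,m}\subset\mathfrak p$. Proposition 4.5 ii) gives the opposite inclusion.

The differential transcendence degree of a family of differential polynomials equals the rank of its linearization, regarded as a matrix of differential operators [22]. We must therefore subtract from $\dim\mathcal U=2rN-r^2$ the number of arbitrary functions in the kernel of $dT|_{\mathcal U}$ at the generic point.

That point is minimal, by the criterion in the proof of Proposition 3.3 ii), since Wronskians of distinct indeterminates are nonzero. By Lemma 2.1 ii), the kernel consists of those $[\nabla,W]\in\mathcal U$ for which $WI=0$ and $JW=0$. Such a $W$ satisfies $[\mathcal U,W]\subset\mathcal U$, so the conditions reduce to (3.2) with $M=0$. They split into blocks.

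- The blocks of Lemma 3.2 contribute $\sum_{i,j}(\min(\mu_i,\mu_j)-1)$ functions.
- In a block $\operatorname{Hom}(\mathbb C^m,\mathbb C^{\mu_i})$ the first row vanishes, and each further row is the derivative of the preceding one. So the block vanishes, and dually so does the opposite block.
- The $m\times m$ block is constant.

The map $W\mapsto[\nabla,W]$ has finite-dimensional kernel over the constants. So the number of fields is $2rN-\sum_{i,j}\min(\mu_i,\mu_j)$, which equals (4.7).

Finally, the diagonal entries of an equation $K\Delta=\tilde\Delta\tilde K$ show that the type of a monic operator is unique. The integer $m$ is then determined by (4.7). $\square$

## 5 Examples

**The corner matrix.** Let $\mathfrak g=\mathfrak{sl}_N$ and $A=E_{N1}$, as in [3]. The leaf through the principal nilpotent matrix has $r=1$, $\mu=(N)$ and $m=0$. All its points are minimal, and Propositions 3.3 and 4.3 give the identification of [3]. Moreover, (4.3) yields $JV=\operatorname{res}\big((TY)_+J\nabla^{-1}\big)$. At a Frobenius matrix, this says that the first row of $V$ lists the coefficients of $-(XL)_+$ modulo left multiples of $L$. This is the lifting formula of [3].

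On any other leaf with $T\neq0$, we have $T=t\,\partial^{-n}+\cdots$, where $n$ and $t$ depend only on the leaf by (3.1). Suppose that $t$ has no zeros. Applying Lemma 3.1 to $(S,I,t^{-1}J)$, and then Proposition 3.3, we find that the Lax operators are given by
$$L\circ t=\partial^n+u\,\partial^{n-1}+\sum_{j=0}^{n-2}w_j\partial^j-\psi(\partial-M)^{-1}\varphi,\qquad m=N-n,$$
with $t$, $u$ and $M$ fixed. The pencil of [3] thus yields, on its other leaves, the constrained KP operators of all orders $2\le n<N$.

For $n=2$ and $m=1$, compare the points (3.4) with the same $S_0$ and with $(\varphi,\psi)=(0,0)$ and $(0,1)$. They have the same Lax operator. They are not equivalent under $\mathcal G_{\mathcal S}$, because the $J_k$ have rank $3$ only at the second point. So minimality is needed.

**Unequal orders.** Take $N=3$, $\mu=(1,2)$ and $u=0$. A gauge transformation $1+fE_{32}$ brings each point of the leaf to the form
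$$S=\begin{pmatrix}0&p_1&p_2\\q_1&0&1\\q_2&w&0\end{pmatrix},\qquad\text{where}\qquad A=\begin{pmatrix}1&0&0\\0&0&0\\0&1&0\end{pmatrix}.$$
Eliminating the third component from the linear system gives
$$L=\begin{pmatrix}\partial+p_2q_1&-p_2\partial-p_1\\-\partial\circ q_1-q_2&\partial^2-w\end{pmatrix}.$$
The coefficient of $\partial^2$ is singular, but by Proposition 4.3 the reduced pencil is still (4.1). Releasing the two entries of $u$ gives the seven fields predicted by (4.7). The $\mathcal W$-algebra of $\mathfrak{gl}_3$ attached to the same partition has five generators.

**Arbitrary simple Lie algebras.** Let $A$ be the lowest root vector and $B$ the sum of the simple root vectors. The reduced manifold is then the Drinfel'd–Sokolov manifold of $\mathfrak g$ [6, 7].

No nonzero element of $\mathfrak g$ commutes with both $A$ and $B$. Indeed, $A+B$ is regular semisimple, while the centralizer of $B$ consists of nilpotent elements [23]. It follows that
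$$\sum_k(\operatorname{ad}B)^k[A,\mathfrak g]=\mathfrak g, \tag{5.1}$$
since the orthogonal complement of the left side commutes with $A$ and is invariant under the nilpotent map $\operatorname{ad}B$.

Consider first the adjoint representation, and choose the columns of $I$ and the rows of $J$ homogeneous for the principal grading. Each column of $I_k$ is the corresponding column of $(\operatorname{ad}B)^kI$ plus terms of lower degree. By (5.1), suitable columns form a unitriangular matrix in a homogeneous basis. The same holds for the rows of the $J_k$. Hence every point of the leaf is minimal, and the operators $U_i$ in (4.4) can be chosen with differential polynomial coefficients. Proposition 4.3 therefore gives both Drinfel'd–Sokolov brackets in AGD form on the whole reduced manifold, for every simple $\mathfrak g$.

By (5.1), $B$ and $[A,\mathfrak g]$ generate $\mathfrak g$. So Proposition 2.3 gives the identification in every nontrivial irreducible representation, on a dense open set. For the smallest representations of $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, the operator $T$ has size $2$, $6$, $6$, $12$ and $58$ respectively.

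## References

[1] M. Adler, Invent. Math. **50** (1979), 219–248.

[2] V. G. Drinfel'd, V. V. Sokolov, J. Sov. Math. **30** (1985), 1975–2036.

[3] P. Casati, G. Falqui, F. Magri, M. Pedroni, *Bihamiltonian reductions and $\mathcal W_n$-algebras*, arXiv:solv-int/9707017.

[4] P. Casati, F. Magri, M. Pedroni, Contemp. Math. **132** (1992), 213–234.

[5] J. E. Marsden, T. Ratiu, Lett. Math. Phys. **11** (1986), 161–169.

[6] P. Casati, M. Pedroni, Lett. Math. Phys. **25** (1992), 89–101.

[7] M. Pedroni, Lett. Math. Phys. **35** (1995), 291–302.

[8] Y. Dinar, *W-algebras and the equivalence of bihamiltonian, Drinfeld–Sokolov and Dirac reductions*, arXiv:0911.2116.

[9] L. Fehér, J. Harnad, I. Marshall, Comm. Math. Phys. **154** (1993), 181–214.

[10] L. Fehér, I. Marshall, *Extensions of the matrix Gelfand–Dickey hierarchy from generalized Drinfeld–Sokolov reduction*, arXiv:hep-th/9503217.

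[11] I. M. Krichever, Funct. Anal. Appl. **29** (1995), 75–80.

[12] J. Mas, E. Ramos, *The constrained KP hierarchy and the generalised Miura transformation*, arXiv:q-alg/9501009.

[13] A. De Sole, V. G. Kac, D. Valeri, *A new scheme of integrability for (bi)Hamiltonian PDE*, Comm. Math. Phys. **347** (2016), 449–488.

[14] A. De Sole, V. G. Kac, D. Valeri, *Classical W-algebras for $\mathfrak{gl}_N$ and associated integrable Hamiltonian hierarchies*, arXiv:1509.06878.

[15] A. De Sole, V. G. Kac, D. Valeri, *Classical affine W-algebras and the associated integrable Hamiltonian hierarchies for classical Lie algebras*, arXiv:1705.10103.

[16] S. Carpentier, A. De Sole, V. G. Kac, D. Valeri, J. van de Leur, *p-reduced multicomponent KP hierarchy and classical W-algebras $\mathcal W(\mathfrak{gl}_N,p)$*, arXiv:1909.03301.

[17] R. E. Kalman, J. SIAM Control **1** (1963), 152–192.

[18] L. M. Silverman, IEEE Trans. Automat. Control **16** (1971), 554–567.

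[19] A. S. Morse, SIAM J. Control **11** (1973), 446–465.

[20] R. Frassek, V. Pestun, A. Tsymbaliuk, Adv. Math. **401** (2022), 108283.

[21] A. O. Radul, Funct. Anal. Appl. **25** (1991), 25–39.

[22] J. Johnson, *Kähler differentials and differential algebra*, Ann. of Math. **89** (1969), 92–98.

[23] B. Kostant, Amer. J. Math. **81** (1959), 973–1032.
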